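\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Cc}{\widehat{\mathbb C}}
\newcommand{\I}{\mathcal I}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}{\overline}
\newcommand{\dxdy}{\,\mathrm dx\,\mathrm dy}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}

\title{Wandering orbits cannot avoid singularities near infinity}
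\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orbits in wandering domains of transcendental meromorphic functions were recently shown to be unbounded. This paper proves a sharp quantitative form of that theorem. Along a suitable sequence of times, a wandering orbit passes in one step from near infinity to near an accumulation point of the singular values. Along the same sequence, the ratios of its distance from the Julia set to its distance from the nearest singularity of the inverse branch have a divergent sum. Conversely, every divergent positive series dominates these ratios for some entire function. A version for locally defined maps is also proved, with no connectivity assumption. The proofs combine the hyperbolic area method of Ye with the Hahn metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\C\to\Cc$ be transcendental and meromorphic, possibly entire. Write $F(f)$ for the Fatou set and $J(f)=\Cc\sm F(f)$ for the Julia set. Let $S(f)$ be the closure in $\Cc$ of the set of critical and asymptotic values, and let $S(f)'$ be the set of its accumulation points in $\Cc$. We use the spherical distance $\sigma$, and $D(a,r)$ denotes a spherical disk.

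Let $U$ be a \emph{wandering domain}, that is, a component of $F(f)$ whose images $f^n(U)$ lie in pairwise distinct components $U_n$. Fix $z_0\in U$ and put $z_n=f^n(z_0)$. For $n\ge1$, let $r_n$ be the radius of the largest disk $D(z_n,r_n)$ on which $f$ has an inverse branch sending $z_n$ to $z_{n-1}$; we put $r_n=0$ if $z_{n-1}$ is a critical point. Set
\[
\delta_n:=\sigma(z_n,\partial U_n),\qquad \kappa_n:=\min\{1,\delta_n/r_n\}.
\]
Thus $\kappa_n$ compares the size of $U_n$ at $z_n$ with the distance to the nearest singularity of that branch. Our first result is as follows.

\begin{maintheorem}[Singularities are met near infinity]\label{thm:A}
Let $U$ be a wandering domain of a transcendental meromorphic function $f$, and let $z_0\in U$. Then there are $s\in S(f)'$ and $n_1<n_2<\cdots$ such that
\[
f^{n_k-1}\to\infty\quad\text{and}\quad f^{n_k}\to s\quad\text{locally uniformly on }U,
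\qquad\text{and}\qquad \sum_{k\ge1}\kappa_{n_k}=\infty .
\]
\end{maintheorem}

\begin{remark}\label{rem:A}
The first limit on its own is the main theorem of Drach, Pardo-Sim\'on and U\v{c}akar \cite[Theorem~B]{DPU}. The second on its own was announced for entire functions by Prochorov, Rempe and Waterman \cite{PRW}. Here both hold for every meromorphic function, at consecutive times, and these times carry a divergent series. Since $r_n\ge\sigma(z_n,S(f))$, we also obtain
\begin{equation}\label{eq:singular-series}
\sum_{k\ge1}\min\left\{1,\frac{\sigma(z_{n_k},\partial U_{n_k})}{\sigma(z_{n_k},S(f))}\right\}=\infty .
\end{equation}
Finally, $s\in J(f)$, because $\delta_n\to0$. Hence $f$ has no wandering domains if $S(f)'\subset F(f)$.
\end{remark}

Theorem~\ref{thm:A} comes from a statement about locally defined maps. Let $\Omega\subset\Cc$ be open, and let $f\colon\Omega\to\Cc$ be holomorphic and open. Now $F(f)$ is the set of points near which all iterates are defined and form a normal family, and $J(f)=\Cc\sm F(f)$. Wandering domains and the numbers $\delta_n,r_n,\kappa_n$ are defined as before.

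Given a finite set $E\subset\Cc$ and $\eps\in(0,1)$, we call a time $n\ge1$ \emph{$(E,\eps)$-regular} if the component $V$ of $f^{-1}(D(z_n,\eps))$ containing $z_{n-1}$ is simply connected and
\[
f\colon V\sm f^{-1}(E)\longrightarrow D(z_n,\eps)\sm E
\]
is a covering. Otherwise $n$ is \emph{$(E,\eps)$-irregular}.

\begin{maintheorem}[Divergence at the irregular times]\label{thm:B}
Let $f\colon\Omega\to\Cc$ be holomorphic and open, let $U$ be a wandering domain of $f$, and let $z_0\in U$. For every finite $E\subset\Cc$ and every $\eps\in(0,1)$, the set $\I$ of $(E,\eps)$-irregular times satisfies
\[
\sum_{n\in\I}\kappa_n=\infty .
\]
In particular, the orbit of $z_0$ is not contained in a compact subset of $\Omega$.
\end{maintheorem}

The last assertion removes the hypothesis of simple connectivity from the local theorem \cite[Theorem~1.3(1)]{PRW}.

One might hope for more than divergence, for instance that $\kappa_n$ cannot tend to zero, or that $\sum\kappa_n^p=\infty$ for some $p>1$. The next theorem shows that no such strengthening holds, even for entire functions.

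\begin{maintheorem}[Sharpness]\label{thm:C}
Let $(\eps_n)_{n\ge1}$ be positive numbers with $\sum\eps_n=\infty$. Then there are a transcendental entire function, a wandering domain $U$ of it, and a point $z_0\in U$ such that $\kappa_n\le\eps_n$ for all $n\ge1$.
\end{maintheorem}

Thus a positive sequence bounds $(\kappa_n)$ for some wandering orbit if and only if its sum diverges. The examples control only the inverse branches along the orbit, so we make no claim of optimality for the weaker statement \eqref{eq:singular-series}.

The proof of Theorem~\ref{thm:B} follows the orbit in a finitely punctured sphere, as in \cite{Ye1}. The regular times cost a bounded amount of hyperbolic area. The hyperbolic metric is, however, too sensitive to handle the irregular times. Near an isolated cluster of punctures of size $\delta$, restricting to a disk of radius $r$ changes it by a relative amount that is only logarithmically small in $\delta/r$. We therefore follow the Hahn metric, for which the corresponding change is $O(\delta/r)$, and use hyperbolic area only to bound its losses.

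Section~\ref{Sec:Prelim} contains the estimates for the two metrics. Theorem~\ref{thm:B} is proved in Section~\ref{Sec:B}, and Theorem~\ref{thm:A} is deduced from it in Section~\ref{Sec:A}. The examples are constructed in Section~\ref{Sec:C}.

\subsection{Some history of the question}
Rational maps have no wandering domains, by Sullivan's theorem \cite{Sul}. The same holds for entire functions \cite{EL92,GK} and meromorphic functions \cite{BKL} with finitely many singular values. In his survey, Bergweiler asked whether $\infty$ is always a limit function on a wandering domain \cite[Question~8]{B}. He also asked in what sense a wandering domain requires infinitely many singularities, and how the boundaries $\partial U_n$ are related to them \cite[Section~4.6 and Question~11]{B}. Theorem~\ref{thm:A} treats these questions together.

The earlier results on the last question mostly concern the \emph{forward orbits} of singular values. Limit functions on wandering domains are accumulation points of these orbits \cite{BHKMT,Bak02}. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Theorem~B]{BFJK} found postsingular points whose distance from $U_n$ is small compared with the distance from $z_n$ to $\partial U_n$.

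In 2026, Ye \cite{Ye1} reproved Sullivan's theorem using hyperbolic area, and excluded wandering domains for entire functions whose finite singular values form a bounded set that accumulates only in the Fatou set. His method led to three independent proofs that wandering orbits are unbounded: \cite{PRW} for entire functions, and \cite{DPU,Ye2} for meromorphic functions. The derived-set statement mentioned in Remark~\ref{rem:A} is announced in \cite{PRW} with its proof deferred. In \cite{Ye2}, the postsingular estimates are shown to persist when finitely many singular orbits are deleted. That paper also finds a limit function in $S(f)'$ when the $U_n$ avoid $S(f)$ and form a so-called thin tail of annuli.

\subsection*{AI Disclaimer and Acknowledgments}
This paper was written by an AI system. The use of finite puncture sets and the Gauss--Bonnet formula is due to Ye \cite{Ye1}. Lemma~\ref{lem:cost} is a version of estimates in \cite{DPU,PRW,Ye1}, and the choice of punctures from backward orbits follows \cite{PRW}. Lemmas~\ref{lem:shrinking}, \ref{lem:charts} and~\ref{lem:injective}, and the first case of Lemma~\ref{lem:filling}, adapt arguments of \cite{DPU}. The construction in Section~\ref{Sec:C} uses the approximation method of Eremenko and Lyubich \cite{EL87}. The main new ingredient is the use of the Hahn metric, through Lemmas~\ref{lem:hahn-compare}--\ref{lem:thick}.

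\section{Preliminaries}\label{Sec:Prelim}

\subsection{Preliminaries from hyperbolic geometry}
An open set $X\subset\Cc$ is \emph{hyperbolic} if it omits at least three points. Its hyperbolic density $\rho_X$ is taken componentwise and in local coordinates. We normalize by $\rho_\D(z)=1/(1-|z|^2)$, so that $\Delta\log\rho_X=4\rho_X^2$. For a density $\rho$ and a holomorphic map $\phi$, we write $\phi^*\rho=(\rho\circ\phi)|\phi'|$. Integrals of squared densities are taken with respect to area, and finite sets are ignored in them.

If $P\subset\Cc$ is finite and $\#P\ge3$, the Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\int_{\Cc\sm P}\rho_{\Cc\sm P}^2=\frac\pi2(\#P-2).
\end{equation}
If $0<r'\le r<\pi$ and $\phi\colon\D\to D(a,r')$ is holomorphic, then
\begin{equation}\label{eq:concentric}
\phi^*\rho_{D(a,r)}\le\frac{r'}{r}\,\rho_\D .
\end{equation}
This follows from the Schwarz--Pick lemma: after a rotation, the two disks are concentric Euclidean disks whose radii have ratio $\tan(r'/2)/\tan(r/2)\le r'/r$.

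We need Solynin's inequality $\rho_G\,\rho_Y\ge\rho_{G\cap Y}\,\rho_{G\cup Y}$, which holds on $G\cap Y$ for open sets $G,Y$ with hyperbolic union; see \cite[Theorems~1.1 and~2.1]{KR}. Together with domain monotonicity, it shows that if $G$ and $Y$ are open subsets of a hyperbolic set $X$, then
\begin{equation}\label{eq:solynin}
\frac{\rho_{G\cap Y}}{\rho_G}\le\frac{\rho_Y}{\rho_X}\qquad\text{on }G\cap Y.
\end{equation}

The next fact is standard; see \cite[Lemma~2.2]{Ye1} or \cite[Lemma~2.1]{DPU}.

\begin{lemma}[Convergence of densities]\label{lem:recovery}
Let $P_1\subset P_2\subset\cdots$ be finite subsets of $\Cc$ with $\#P_1\ge3$, and let $G$ be a component of the complement of $\ovl{\bigcup_jP_j}$. Then $\rho_{\Cc\sm P_j}\to\rho_G$ locally uniformly on $G$. \qed
\end{lemma}

\subsection{Comparison of hyperbolic areas}
The constant in the following lemma does not depend on the number of punctures.

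\begin{lemma}[Bounded cost]\label{lem:cost}
Let $Q,E\subset\Cc$ be finite, with $\#Q=3$. Let $D$ be a spherical disk of radius less than $1$, and let $K\subset D$ be compact. There is $C=C(Q,E,D,K)$ such that, for every finite $P\supset Q$, the set $X=\Cc\sm P$ satisfies
\[
\int_{X}\bigl(\rho_{X\sm E}^2-\rho_X^2\bigr)\le\frac\pi2\,\#E,
\qquad
\int_{K}\bigl(\rho_{(X\cap D)\sm E}^2-\rho_X^2\bigr)\le C .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:GB}. For the second, rotate so that $D\subset\C$, and put $X'=X\sm E$ and $u=\log(\rho_{X'\cap D}/\rho_{X'})$. Apply \eqref{eq:solynin} to the subsets $X'$ and $D\sm Q$ of $\Cc\sm Q$. This gives
\[
0\le u\le u_0:=\log\frac{\rho_{D\sm Q}}{\rho_{\Cc\sm Q}}.
\]
The function $u_0$ is locally bounded in $D$, since at $q\in Q\cap D$ both densities are asymptotic to $1/(2|z-q|\log(1/|z-q|))$. Also $\Delta u=4(\rho_{X'\cap D}^2-\rho_{X'}^2)\ge0$ on $X'\cap D$. Hence $u$ extends subharmonically to $D$. Fix a nonnegative $\chi\in C_c^\infty(D)$ with $\chi=1$ on $K$. The distributional Laplacian of $u$ is a positive measure, so
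\[
4\int_K\bigl(\rho_{X'\cap D}^2-\rho_{X'}^2\bigr)\le\int_Du\,\Delta\chi\dxdy\le\int_Du_0\,|\Delta\chi|\dxdy .
\]
The right-hand side does not involve $P$. Adding the first bound completes the proof.
\end{proof}

\subsection{The Hahn metric}
For a hyperbolic open set $X$, the \emph{Hahn density} \cite{Hahn,Minda} is
\[
h_X(z):=\inf\{\rho_G(z):\ G\text{ is a simply connected domain and }z\in G\subset X\}.
\]
It is upper semicontinuous and M\"obius invariant. It satisfies $h_X\ge\rho_X$, and $h_Y\ge h_X$ on every open $Y\subset X$. If $\phi\colon\D\to X$ is univalent, then $\phi^*h_X\le\rho_\D$.

We first bound changes in $h$ by changes in $\rho$.

\begin{lemma}[Comparison with the hyperbolic metric]\label{lem:hahn-compare}
Let $X$ be hyperbolic, let $E$ be finite, and let $D$ be a spherical disk with $X\cup D\ne\Cc$. If $Y=X\sm E$ or $Y=(X\cap D)\sm E$, then
\[
\frac{h_Y}{h_X}\le\left(\frac{\rho_Y}{\rho_X}\right)^2\qquad\text{on }Y.
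\]
\end{lemma}

\begin{proof}
The inequality is multiplicative along chains of open sets, so it suffices to treat $Y=X\cap D$ and $Y=X\sm\{e\}$. Let $z\in Y$, and let $G\subset X$ be a simply connected domain containing $z$. We show that
\begin{equation}\label{eq:local-compare}
\frac{h_Y(z)}{\rho_G(z)}\le\left(\frac{\rho_{G\cap Y}(z)}{\rho_G(z)}\right)^2 .
\end{equation}
The lemma then follows from \eqref{eq:solynin} by taking the infimum over $G$.

Suppose that $Y=X\cap D$. The connected sets $\Cc\sm G$ and $\Cc\sm D$ have a common point, so the components of $G\cap D$ are simply connected. Thus $h_Y(z)\le\rho_{G\cap Y}(z)$, which implies \eqref{eq:local-compare}.

Suppose that $Y=X\sm\{e\}$. We may assume that $e\in G$. Map $G$ conformally onto $\D$, sending $z$ to $0$ and $e$ to $a=\exp(-x)$ with $x>0$. The standard formulas for the slit disk and the punctured disk give
\[
\rho_{\D\sm[a,1)}(0)=\frac{(1+a)^2}{4a}=\cosh^2\frac x2,
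\qquad
\rho_{\D\sm\{a\}}(0)=\frac{1-a^2}{2a\log(1/a)}=\frac{\sinh x}{x}.
\]
The slit disk is simply connected, and $\cosh(x/2)\le(\sinh x)/x$. This proves \eqref{eq:local-compare}.
\end{proof}

The next estimate is the reason for using the Hahn metric.

\begin{lemma}[Localization]\label{lem:hahn-local}
Let $X$ be hyperbolic, and let $D$ be a spherical disk with $X\cup D\neq\Cc$. Then
\[
h_{X\cap D}\le h_X+8\rho_D\qquad\text{on }X\cap D.
\]
\end{lemma}

\begin{proof}
Let $G\subsetneq\C$ be a simply connected domain containing $0$, and let $G_1$ be the component of $G\cap\D$ containing $0$. Then $G_1$ is simply connected, and we claim that
\begin{equation}\label{eq:cut}
\rho_{G_1}(0)\le\rho_G(0)+4.
\end{equation}
Put $R=1/\rho_G(0)$, and let $d$ be the Euclidean distance from $0$ to $\partial G$. By the Koebe and Schwarz theorems, $R/4\le d\le R$. If $R\ge1$, then $G_1\supset\frac14\D$, and \eqref{eq:cut} follows.

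Suppose that $R<1$. Let $g$ and $g_1$ be the Green functions of $G$ and $G_1$ with pole at $0$. Koebe's growth theorem gives, for $w\in G\sm\{0\}$,
\[
|w|\le\frac{R}{4\sinh^2(g(w)/2)}\le\frac{R}{g(w)^2}.
\]
So the harmonic function $g-g_1$ on $G_1$ has boundary values at most $\sqrt R$ on the unit circle, and zero on the rest of $\partial G_1$. The complement of $G$ meets every circle $|w|=x$ with $d\le x\le1$. By Beurling's projection theorem \cite[Chapter~3]{Ahl}, the harmonic measure of the unit circle in $G_1$ at $0$ is therefore at most $\frac4\pi\arctan\sqrt d\le\frac4\pi\sqrt R$. Hence
\[
\log\frac{\rho_{G_1}(0)}{\rho_G(0)}=(g-g_1)(0)\le\frac{4R}{\pi}.
\]
Since $\exp(4R/\pi)\le1+3R$ for $0<R<1$, we obtain \eqref{eq:cut}.

To prove the lemma at a given point, use a M\"obius map to make this point $0$ and to make $D=\D$. Choose $q\notin X\cup\D$, and put $m(w)=2w/(1-w/q)$. Then $m(q)=\infty$, $m'(0)=2$ and $m^{-1}(\D)\subset\D$. Let $G_0\subset X$ be a simply connected domain containing $0$, and apply \eqref{eq:cut} to $G=m(G_0)$. The domain $m^{-1}(G_1)\subset X\cap\D$ is simply connected, and its density at $0$ is at most $\rho_{G_0}(0)+8$. Now take the infimum over $G_0$.
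\end{proof}

For a univalent map $\phi\colon\D\to X$, define the average
\[
H(\phi,X):=\frac4\pi\int_{\frac12\D}\frac{\phi^*h_X}{\rho_\D}\dxdy\ \in(0,1].
\]
In general $h_X$ can be much larger than $\rho_X$. This cannot happen on $\phi(\frac12\D)$ when $H(\phi,X)$ is close to $1$.

\begin{lemma}[Definite hyperbolic size]\label{lem:thick}
There are absolute constants $\eta,\tau\in(0,1)$ such that, for every hyperbolic open set $X$ and every univalent $\phi\colon\D\to X$,
\[
H(\phi,X)\ge1-\eta\quad\Longrightarrow\quad\phi^*\rho_X\ge\tau\ \text{ on }\tfrac12\D .
\]
\end{lemma}

\begin{proof}
Otherwise there are pairs $(\phi_k,X_k)$ with $H(\phi_k,X_k)\to1$ and $\inf_{\frac12\D}\phi_k^*\rho_{X_k}\to0$. By M\"obius invariance, we may assume that $\infty\notin X_k$, $\phi_k(0)=0$ and $\phi_k'(0)=1$. Pass to a subsequence along which $\phi_k$ converges locally uniformly to a univalent map $\phi$, and $\Cc\sm X_k$ converges in the Hausdorff metric to a compact set $L$. Then $\infty\in L$ and $L\cap\phi(\D)=\emptyset$.

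If $\#L\ge3$, then $X_k$ omits three points that converge to distinct points of $L$. Comparison with the corresponding thrice-punctured spheres bounds $\phi_k^*\rho_{X_k}$ from below on $\frac12\D$, contrary to our assumption. So $L\subset\{p,\infty\}$ for some $p\in\C\sm\phi(\D)$.

For $w\ne p$, the plane slit along the ray from $p$ pointing away from $w$ has density $1/(4|w-p|)$ at $w$. Each compact subset of this slit plane lies in $X_k$ for large $k$. Therefore, for $\zeta\in\D$,
\[
\limsup_{k\to\infty}\frac{\phi_k^*h_{X_k}(\zeta)}{\rho_\D(\zeta)}\le v(\zeta):=\frac{(1-|\zeta|^2)\,|\phi'(\zeta)|}{4\,|\phi(\zeta)-p|}.
\]
The quotients on the left are at most $1$, so by Fatou's lemma the average of $v$ over $\frac12\D$ is at least $1$. But $v\le1$ by the Koebe one-quarter theorem. Thus $v\equiv1$ on $\frac12\D$. Taking logarithms, we find that $\log(1-|\zeta|^2)$ is harmonic there, which is false.
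\end{proof}

\subsection{Dynamical preliminaries}\label{SSec:Dyn}
Let $f\colon\Omega\to\Cc$, $U$ and $z_0$ be as in Theorem~\ref{thm:B}, and write $J=J(f)$. Since $f$ is open, a point $z\in\Omega$ lies in $J$ if and only if $f(z)$ does. The set $J$ is infinite, because its complement is disconnected. Fix $Q\subset J$ with $\#Q=3$.

Let $Z\subset J$ be the set of points whose orbit reaches $Q\cup(\Cc\sm\Omega)$ at some time $n\ge0$. The open set $\Cc\sm\ovl Z\subset\Omega$ is forward invariant, again because $f$ is open, and it omits $Q$. By Montel's theorem, $\ovl Z=J$. Choose a dense sequence in $Z$. Let $P_j$ consist of $Q$ and the orbits of the first $j$ points of this sequence, each stopped on reaching $Q\cup(\Cc\sm\Omega)$. These finite sets increase, and
\begin{equation}\label{eq:Pj}
Q\subset P_j\subset J,\qquad f(P_j\cap\Omega)\subset P_j\cup f(Q\cap\Omega),\qquad\ovl{\bigcup_jP_j}=J.
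\end{equation}

Let $\pi_n\colon\D\to U_n$ be a universal covering with $\pi_n(0)=z_n$. The hyperbolic ball in $U_n$ with center $z_n$ and radius $t$ is
\[
B_n(t):=\pi_n\bigl((\tanh t)\D\bigr).
\]
By the Schwarz--Pick lemma, $f(B_{n-1}(t))\subset B_n(t)$.

\begin{lemma}[Shrinking]\label{lem:shrinking}
We have $\delta_n\to0$, and $\diam B_n(t)\to0$ in the spherical metric for every $t>0$.
\end{lemma}

\begin{proof}
The disks $D(z_n,\delta_n)$ are pairwise disjoint, which gives the first claim. The maps $\pi_n$ omit $Q$, so they form a normal family. By Hurwitz's theorem, each value of a nonconstant limit would lie in infinitely many $U_n$. So all limits are constant, which gives the second claim.
\end{proof}

A regular time stays regular when $E$ is enlarged or $\eps$ is decreased. Indeed, coverings restrict to coverings, and by the maximum principle the components in $V$ of the preimage of a smaller disk are simply connected.

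\begin{lemma}[Regularity on compact sets]\label{lem:charts}
For every compact $K\subset\Omega$, there are $E$ and $\eps$ such that each $n$ with $z_{n-1}\in K$ is $(E,\eps)$-regular.
\end{lemma}

\begin{proof}
Each $a\in K$ has a simply connected neighborhood $A_a$ that $f$ maps properly onto a disk $D(f(a),2\eps_a)$, with $\eps_a<1$ and with no critical value other than $f(a)$. Finitely many of the sets $A_a\cap f^{-1}(D(f(a),\eps_a))$ cover $K$. Let $E$ consist of the corresponding points $f(a)$, and let $\eps$ be the least of the corresponding $\eps_a$. If $z_{n-1}\in K$, then $D(z_n,\eps)$ lies in one of the image disks, and $V$ lies in the corresponding $A_a$. Regularity follows as in the preceding paragraph.
\end{proof}

\section{Proof of Main Theorem~\ref{thm:B}}\label{Sec:B}

By Lemma~\ref{lem:charts}, the last assertion of the theorem follows from the first. Throughout this section we suppose, for a contradiction, that
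\begin{equation}\label{eq:summable}
\sum_{n\in\I}\kappa_n<\infty .
\end{equation}
Enlarging $E$ and decreasing $\eps$ can only make $\I$ smaller. So we may assume that
\begin{equation}\label{eq:normalization}
f(Q\cap\Omega)\subset E,\qquad 2\eps<\diam Q .
\end{equation}

If $r_n\ge\eps$, then $n$ is regular. Hence, for all large $n\in\I$, we have $0<r_n<\eps$ and $\kappa_n=\delta_n/r_n$. For large $n$, put
\[
D_n:=\begin{cases}D(z_n,\eps),&n\notin\I,\\ D(z_n,r_n),&n\in\I,\end{cases}
\]
and let $V_n$ be the component of $f^{-1}(D_n)$ containing $z_{n-1}$. For $n\in\I$, the map $f\colon V_n\to D_n$ is a conformal isomorphism, and we denote its inverse by $g_n$. In both cases $V_n$ is simply connected, $Q\not\subset D_n$, and we have the following lifting property.

\begin{itemize}
\item[(L)] If $G\subset D_n\sm E$ is a simply connected domain, $z\in V_n$ and $f(z)\in G$, then there is a univalent branch $G\to V_n$ of $f^{-1}$ sending $f(z)$ to $z$.
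\end{itemize}

We first show that the balls $B_n(t)$ eventually surround no Julia points. Fix $t>0$. Put $T_n=\ovl{B_n(t)}\subset U_n$ and $d_n=\max_{w\in T_n}\sigma(w,z_n)$, so that $d_n\to0$. For large $n$, let $O_n$ be the component of $\Cc\sm T_n$ containing the complement of $\ovl{D(z_n,d_n)}$, and put
\[
\widehat T_n:=\Cc\sm O_n .
\]
This is a continuum with connected complement, and $T_n\subset\widehat T_n\subset\ovl{D(z_n,d_n)}$.

\begin{lemma}[Filling]\label{lem:filling}
For every fixed $t>0$, we have $\widehat T_n\subset U_n$ for all large $n$.
\end{lemma}

\begin{proof}
We begin with an observation. For large $n$, every domain $W$ with $\ovl W\subset V_n$ and $\partial W\subset T_{n-1}$ satisfies
\begin{equation}\label{eq:inside}
f(W)\subset\widehat T_n\qquad\text{and}\qquad W\subset\widehat T_{n-1}.
\end{equation}
Indeed, the open set $f(W)\subset D_n$ has its boundary in $T_n$, and it misses the antipode of $z_n$. So it misses the connected set $O_n$. Next, if $W$ met $O_{n-1}$, it would contain $O_{n-1}$. Then $f$ would map the complement of $\ovl{D(z_{n-1},d_{n-1})}$ into $\ovl{D(z_n,d_n)}$. Since $d_n\to0$ and $f$ is not constant, this can happen for only finitely many $n$.

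We claim that, for all large $n$,
\begin{equation}\label{eq:julia-forward}
J\cap\widehat T_{n-1}\subset\Omega\qquad\text{and}\qquad f(J\cap\widehat T_{n-1})\subset\widehat T_n .
\end{equation}

\emph{Case 1: $T_n\subset D_n$.} Then $T_{n-1}\subset V_n$. The connected set $\Cc\sm V_n$ lies in one component of $\Cc\sm T_{n-1}$, and \eqref{eq:inside} applies to each of the other components. Hence the exceptional component is $O_{n-1}$. It follows that $\widehat T_{n-1}\subset V_n$ and $f(\widehat T_{n-1})\subset\widehat T_n$.

\emph{Case 2: $T_n\not\subset D_n$.} For large $n$, this forces $n\in\I$. Suppose that \eqref{eq:julia-forward} fails for infinitely many such $n$, and consider only these. By \eqref{eq:summable}, $\delta_n/r_n\to0$ along them.

Let $x_n\in J$ be a point nearest to $z_n$. Let $A_n$ be a rotation of the sphere followed by multiplication by a constant, chosen so that $A_n(z_n)=0$ and $A_n(x_n)=1$. Then $A_n(D_n)$ is a Euclidean disk about $0$ whose radius tends to infinity. Pass to a subsequence along which $A_n(J)$ converges in the Hausdorff metric to a compact set $L$. We have $1\in L$, and also $\infty\in L$, because $\delta_n\to0$.

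Suppose that $L$ has a third point. Then the maps $A_n\circ\pi_n$ omit three points converging to distinct limits, one of which is $\infty$. So they form a normal family. They fix $0$, so by Hurwitz's theorem their limits omit $\infty$. Hence the sets $A_n(T_n)$ are uniformly bounded, contradicting $T_n\not\subset D_n$. Thus $L=\{1,\infty\}$.

Consequently, there are $\lambda_n\to\infty$ such that the annulus
\[
R_n:=A_n^{-1}\bigl(\{1/\lambda_n<|w-1|<\lambda_n\}\bigr)
\]
lies in $D_n\sm J$. It contains $z_n$, so $g_n(R_n)\subset U_{n-1}$. Put
\[
W_n:=g_n\bigl(A_n^{-1}(\{|w-1|<1\})\bigr).
\]
This Jordan domain contains the Julia point $p_n=g_n(x_n)$. Its boundary passes through $z_{n-1}$ and is the core curve of the annulus $g_n(R_n)$, whose modulus tends to infinity. So the hyperbolic length of $\partial W_n$ in $U_{n-1}$ tends to zero. In particular, $\partial W_n\subset T_{n-1}$ for large $n$, and \eqref{eq:inside} applies to $W_n$.

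Since \eqref{eq:julia-forward} fails, there is a point $w_n\in(J\cap\widehat T_{n-1})\sm W_n$. Choose $q_n\in Q\cap O_{n-1}$, and let $M_n$ be the M\"obius map sending $p_n,w_n,q_n$ to $0,1,\infty$. Then $M_n(U_{n-1})\subset\C\sm\{0,1\}$. The curve $M_n(\partial W_n)$ separates $0$ from both $1$ and $\infty$. Its hyperbolic length in $\C\sm\{0,1\}$ tends to zero, and hence so does its spherical diameter. These curves must therefore converge to $0$. In particular, $M_n(z_{n-1})\to0$.

The set $M_n(T_{n-1})$ lies within hyperbolic distance $t$ of $M_n(z_{n-1})$ in $\C\sm\{0,1\}$. By completeness, it lies in $\frac12\D$ for large $n$. So $T_{n-1}$ does not separate $w_n$ from $q_n$. This is impossible, since $q_n\in O_{n-1}$ and $w_n\notin O_{n-1}$. We have proved \eqref{eq:julia-forward}.

Now let $n$ be large, and let $W\ne O_n$ be a component of $\Cc\sm T_n$. By \eqref{eq:julia-forward} and the invariance of $F(f)$ and $J$, all iterates are defined on $W$, and $f^k(W)\cap J\subset\widehat T_{n+k}$. Fix four points of $J$. Since $\diam\widehat T_{n+k}\to0$, each $f^k|_W$ with $k$ large omits at least three of them. By Montel's theorem, $W\subset F(f)$. Thus the connected set $\widehat T_n$ lies in $F(f)$, and hence in $U_n$.
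\end{proof}

\begin{lemma}[Eventual injectivity]\label{lem:injective}
For every $t>0$, there is $C_t$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] The map $\pi_n$ is injective on $(\tanh t)\D$.
\item[(b)] We have $B_n(t)\subset D(z_n,C_t\delta_n)$ and $B_n(t)\subset D_n\sm E$.
\item[(c)] We have $B_{n-1}(t)\subset V_n$, and $f$ is injective on $B_{n-1}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuum $\widehat T_n\subset U_n$ has connected complement, so it has a simply connected neighborhood in $U_n$. On this neighborhood, take the branch of $\pi_n^{-1}$ sending $z_n$ to $0$. By the identity theorem, it is a left inverse of $\pi_n$ on $(\tanh t)\D$. This proves (a).

Rotate so that $z_n=0$. For large $n$, the map $\pi_n$ is univalent and bounded by $1$ on $\tanh(t+1)\D$, by (a) and Lemma~\ref{lem:shrinking}. It omits a point at spherical distance $\delta_n$ from $0$. Koebe's one-quarter and growth theorems now give the first inclusion in (b). For large $n$ we have $C_t\delta_n<\eps$, and by \eqref{eq:summable} also $C_t\delta_n<r_n$ if $n\in\I$. The finite set $E$ meets only finitely many $U_n$. This gives the second inclusion.

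By (a), (b) and (L), there is a branch $B_n(t)\to V_n$ of $f^{-1}$ sending $z_n$ to $z_{n-1}$. By the identity theorem, it is a left inverse of $f$ on $B_{n-1}(t)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\eta$ and $\tau$ be as in Lemma~\ref{lem:thick}.

\emph{Step 1: Choice of constants.} Cover the sphere by finitely many disks $D(y_i,\eps/8)$, and put
\[
D^i:=D(y_i,\eps/2),\qquad K^i:=\ovl{D(y_i,\eps/4)},\qquad
C_0:=\frac\pi2\,\#E+\sum_iC(Q,E,D^i,K^i),
\]
with the constants of Lemma~\ref{lem:cost}. For $n\notin\I$, choose $i(n)$ with $z_n\in D(y_{i(n)},\eps/8)$. Then $D^{i(n)}\subset D_n$.

Choose an integer $k$ with
\begin{equation}\label{eq:k}
\frac{4}{\pi\tau^2}\cdot\frac{C_0}{k}\le\frac\eta4 .
\end{equation}
Choose automorphisms $m_1,\dots,m_k$ of $\D$ such that the closed disks $b_l=m_l(\frac12\ovl\D)$ are pairwise disjoint, and let $b$ be their union. Choose $a=\tanh t$ so close to $1$ that
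\begin{equation}\label{eq:a}
a\,\rho_\D(a\zeta)\ge(1-\eta/4)\,\rho_\D(\zeta)\qquad(\zeta\in b).
\end{equation}
Put $\beta_n=8C_t\kappa_n$ for $n\in\I$, and $\beta_n=0$ otherwise. Choose $N$ so large that Lemma~\ref{lem:injective} applies for all $n\ge N$, that $B_n(t)\subset K^{i(n)}$ for all regular $n>N$, and that
\begin{equation}\label{eq:beta}
\sum_{n>N}\beta_n\le\frac\eta4 .
\end{equation}
For $n\ge N$, the maps
\[
\psi_n\colon\D\to B_n(t),\qquad\psi_n(\zeta):=f^{n-N}(\pi_N(a\zeta)),
\]
are then univalent.

Finally, by Lemma~\ref{lem:recovery}, we can choose $P=P_j$ in \eqref{eq:Pj} such that $X=\Cc\sm P$ satisfies $\rho_X\ge(1-\eta/4)\rho_{U_N}$ on $\psi_N(b)$. Since $\pi_N$ is a covering, \eqref{eq:a} gives
\begin{equation}\label{eq:start}
\psi_N^*h_X\ge\psi_N^*\rho_X\ge(1-\eta/2)\,\rho_\D\qquad\text{on }b.
\end{equation}

\emph{Step 2: A disk with small total cost.} For $n>N$, put
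\[
Y_n:=\begin{cases}(X\cap D^{i(n)})\sm E,&n\notin\I,\\ X\sm E,&n\in\I.\end{cases}
\]
Then $B_n(t)\subset Y_n$. The sets $\psi_n(b_l)$ are pairwise disjoint as $n$ and $l$ vary. Group the regular times according to $i(n)$, and treat the irregular times as one more group. Lemma~\ref{lem:cost} then gives
\[
\sum_{l=1}^k\sum_{n>N}\int_{\psi_n(b_l)}\bigl(\rho_{Y_n}^2-\rho_X^2\bigr)\le C_0 .
\]
Fix $l$ for which the inner sum is at most $C_0/k$. Put
\[
\phi_n:=\psi_n\circ m_l,\qquad
\gamma_n:=\frac4{\pi\tau^2}\int_{\phi_n(\frac12\D)}\bigl(\rho_{Y_n}^2-\rho_X^2\bigr).
\]
Then $\phi_n=f\circ\phi_{n-1}$, and by \eqref{eq:k} and \eqref{eq:start},
\begin{equation}\label{eq:gamma}
\sum_{n>N}\gamma_n\le\frac\eta4,\qquad H(\phi_N,X)\ge1-\frac\eta2 .
\end{equation}

\emph{Step 3: Applying $f$.} We show that, for $n>N$,
\begin{equation}\label{eq:push}
H(\phi_n,Y_n)\ge H(\phi_{n-1},X)-\beta_n .
\end{equation}
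Let $z\in B_{n-1}(t)$, and let $G\subset Y_n\cap D_n$ be a simply connected domain containing $f(z)$. By (L), $f$ maps some domain $G'\ni z$ conformally onto $G$. We have $f(P\cap\Omega)\subset P\cup E$ by \eqref{eq:Pj} and \eqref{eq:normalization}, while $G$ misses $P\cup E$. So $G'\subset X$, and $h_X(z)\le\rho_{G'}(z)=f^*\rho_G(z)$. Taking the infimum over $G$, we obtain
\[
\phi_{n-1}^*h_X\le\phi_n^*h_{Y_n\cap D_n}.
\]
If $n\notin\I$, then $Y_n\subset D_n$, and \eqref{eq:push} follows. If $n\in\I$, then Lemma~\ref{lem:hahn-local} applies, since $Q\not\subset D_n$. Together with Lemma~\ref{lem:injective}(b) and \eqref{eq:concentric}, it gives
\[
\phi_n^*h_{Y_n\cap D_n}\le\phi_n^*h_{Y_n}+8\,\phi_n^*\rho_{D_n}\le\phi_n^*h_{Y_n}+8C_t\kappa_n\,\rho_\D .
\]
So \eqref{eq:push} holds in this case too.

\emph{Step 4: Returning to $X$.} We show that, for $n>N$,
\begin{equation}\label{eq:return}
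H(\phi_n,Y_n)\ge1-\eta\quad\Longrightarrow\quad H(\phi_n,X)\ge H(\phi_n,Y_n)-\gamma_n .
\end{equation}
By Lemma~\ref{lem:thick}, the hypothesis gives $\phi_n^*\rho_{Y_n}\ge\tau$ on $\frac12\D$. Lemma~\ref{lem:hahn-compare} applies to $X$ and $Y_n$, because no $D^i$ contains $Q$. Since $\phi_n^*h_{Y_n}\le\rho_\D$, we have on $\frac12\D$
\[
\frac{\phi_n^*h_{Y_n}-\phi_n^*h_X}{\rho_\D}
\le\Bigl(1-\frac{h_X}{h_{Y_n}}\Bigr)\circ\phi_n
\le\Bigl(1-\frac{\rho_X^2}{\rho_{Y_n}^2}\Bigr)\circ\phi_n
\le\frac{(\phi_n^*\rho_{Y_n})^2-(\phi_n^*\rho_X)^2}{\tau^2}.
\]
Averaging over $\frac12\D$ and changing variables proves \eqref{eq:return}.

\emph{Step 5: Conclusion.} We claim that, for all $n\ge N$,
\[
H(\phi_n,X)\ge1-\frac\eta2-\sum_{N<\nu\le n}(\beta_\nu+\gamma_\nu)\ge1-\eta .
\]
The second inequality, and the first one for $n=N$, follow from \eqref{eq:beta} and \eqref{eq:gamma}. If the claim holds for $n-1$, then \eqref{eq:push}, \eqref{eq:beta} and \eqref{eq:gamma} give $H(\phi_n,Y_n)\ge1-\eta$. So \eqref{eq:return} applies, and together with \eqref{eq:push} it proves the claim for $n$.

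By Lemma~\ref{lem:thick}, each set $\phi_n(\frac12\D)$ now has hyperbolic area at least $\pi\tau^2/4$ in $X$. There are infinitely many of these sets, and they are pairwise disjoint. But $X$ has finite area, by \eqref{eq:GB}. Hence \eqref{eq:summable} is false.
\end{proof}

\section{Proof of Main Theorem~\ref{thm:A}}\label{Sec:A}

In this section $f$ is transcendental meromorphic and $\Omega=\C$. Recall that $f$ is a covering over $\Cc\sm S(f)$. The following lemma complements Lemma~\ref{lem:charts}.

\begin{lemma}[Regularity away from the derived set]\label{lem:target}
For every compact $L\subset\Cc\sm S(f)'$, there are $E$ and $\eps$ such that each $n$ with $z_n\in L$ is $(E,\eps)$-regular.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $L'$ of $L$ disjoint from $S(f)'$. The set $E=S(f)\cap L'$ is finite. Choose $\eps<1$ so small that each disk $D=D(w,\eps)$ with $w\in L$ lies in $L'$ and contains at most one point of $E$. If $V$ is a component of $f^{-1}(D)$, then $V^*=V\sm f^{-1}(E)$ is a connected covering of $D\sm E$. It remains to show that $V$ is simply connected.

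If $V^*$ is simply connected, then $V=V^*$. Otherwise $D\cap E=\{e\}$, the covering has finite degree, and $V^*$ is the conformal image of a punctured disk. The conformal map extends across the puncture, with some value $p\in\Cc$, and $f(z)\to e$ as $z\to p$. Since $\infty$ is an essential singularity, $p\in\C$. Hence $V=V^*\cup\{p\}$, which is conformally a disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $m\ge1$ and $A\subset\Cc$, put
\[
\Sigma_m(A):=\{n\ge1:\ \sigma(z_{n-1},\infty)<1/m\ \text{ and }\ \sigma(z_n,A)<1/m\},
\]
with the convention $\sigma(z,\emptyset)=\infty$. Apply Lemma~\ref{lem:charts} to $K=\Cc\sm D(\infty,1/m)$, and Lemma~\ref{lem:target} to $L=\{w:\sigma(w,S(f)')\ge1/m\}$. Take the union of the two finite sets and the smaller of the two radii. For this pair $(E,\eps)$, all irregular times lie in $\Sigma_m(S(f)')$. By Theorem~\ref{thm:B},
\begin{equation}\label{eq:sigma}
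\sum_{n\in\Sigma_m(S(f)')}\kappa_n=\infty\qquad\text{for every }m.
\end{equation}
In particular, $S(f)'\ne\emptyset$.

We claim that there is $s\in S(f)'$ such that $\sum\kappa_n$ diverges over $\Sigma_m(\{s\})$ for every $m$. Otherwise each $s\in S(f)'$ has an index $m(s)$ for which this sum converges. Finitely many disks $D(s_i,1/m(s_i))$ cover the compact set $S(f)'$. For large $m$ we then have $\Sigma_m(S(f)')\subset\bigcup_i\Sigma_{m(s_i)}(\{s_i\})$, contradicting \eqref{eq:sigma}.

Now choose finite sets $I_m\subset\Sigma_m(\{s\})$ with $\max I_m<\min I_{m+1}$ and $\sum_{n\in I_m}\kappa_n\ge1$. Let $(n_k)$ enumerate their union. Then $z_{n_k-1}\to\infty$, $z_{n_k}\to s$ and $\sum_k\kappa_{n_k}=\infty$. Every compact subset of $U$ lies in some $B_0(t)$, so Lemma~\ref{lem:shrinking} shows that both limits are locally uniform on $U$.
\end{proof}

\section{Proof of Main Theorem~\ref{thm:C}}\label{Sec:C}

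We use the following approximation result.

\begin{lemma}[{\cite[Main Lemma]{EL87}}]\label{lem:runge}
Let $G_k\subset\C$ be pairwise disjoint compact sets with connected complements, such that $\min_{z\in G_k}|z|\to\infty$. Let $\xi_k\in G_k$ and $\eta_k>0$, and let $\Phi$ be holomorphic near each $G_k$. Then there is an entire function $f$ with $|f-\Phi|<\eta_k$ on $G_k$ and $f(\xi_k)=\Phi(\xi_k)$ for all $k$. \qed
\end{lemma}

The function we construct is close to the identity in a sequence of M\"obius coordinates, outside a small hole. The hole travels around the unit circle, and the divergence of the series makes it go around infinitely often.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: The model.} Choose numbers $a_n\in(0,1/10)$, $n\ge0$, with $a_n\to0$, $\sum a_n=\infty$, and $4a_n\le\eps_n$ for $n\ge1$. Put
\[
p_n:=\exp\Bigl(\frac i2(a_0+\dots+a_n)\Bigr),\qquad\Gamma_n:=p_n+a_n\D .
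\]
Then $p_n\in\Gamma_{n+1}$, and each point of the unit circle lies in infinitely many $\Gamma_n$. Choose $v$ with $|v|=1$ such that neither $v$ nor $-v$ equals any $p_n$ or lies on any circle $\partial\Gamma_n$. Only countably many values are excluded.

For real numbers $c_n$ to be chosen below, put
\[
M_n(w):=c_n+\frac{a_n}{w-p_n},\qquad z_n:=M_n(0),\qquad G_n:=M_n(\Cc\sm\Gamma_{n+1}).
\]
Since $p_n\in\Gamma_{n+1}$, the set $G_n$ is a closed Euclidean disk, and $z_n$ lies in its interior. The map $\Phi=M_{n+1}\circ M_n^{-1}$ sends $G_n$ conformally onto $c_{n+1}+\ovl\D$, and sends $z_n$ to $z_{n+1}$.

If $\Gamma_{n+1}$ contains one of the points $w=\pm v$, let $G_n'$ be a small closed disk centered at $M_n(w)$ and disjoint from $G_n$. Otherwise let $G_n'=\emptyset$. Changing $c_n$ only translates $G_n$ and $G_n'$. So we can choose $c_0\ge10$ and $c_{n+1}\ge c_n+10$ such that the sets $\ovl\D$, $G_n$, $G_n'$ are pairwise disjoint and the latter two tend to infinity. Put $\Phi=0$ near $\ovl\D$ and near each $G_n'$.

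\emph{Step 2: Approximation.} For any numbers $\eta_n\in(0,2/5)$, Lemma~\ref{lem:runge} gives an entire function $f$ with
\[
f(z_n)=z_{n+1},\qquad|f-\Phi|<\eta_n\ \text{ on }G_n,\qquad|f|<\tfrac12\ \text{ on }\ovl\D\cup\bigcup_nG_n' .
\]
This function is nonconstant and bounded on an unbounded set, so it is transcendental. All points of $\ovl\D$ and of the disks $G_n'$ have bounded orbits.

On any compact subset of $\C\sm\ovl\Gamma_{n+1}$, the map $f_n=M_{n+1}^{-1}\circ f\circ M_n$ is as close to the identity as we wish, provided that $\eta_n$ is small. We choose the $\eta_n$ so that the following hold for every $n\ge0$.
\begin{enumerate}
\item[(i)] We have $|f_n(w)-w|<2^{-n-3}$ for $|w|\le\frac12$.
\item[(ii)] If $w=\pm v$ and $m\ge n$ is the least index with $w\in\Gamma_{m+1}$, then $f^{m-n}(M_n(w))\in G_m'$.
\end{enumerate}
In (ii), the point $w$ lies outside $\ovl\Gamma_{n+1},\dots,\ovl\Gamma_m$. By continuity, (ii) therefore holds once $\eta_n,\dots,\eta_{m-1}$ are small enough. Each $\eta_j$ is restricted only by the conditions with $n\le j$, so all conditions can be met at once.

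\emph{Step 3: The estimates.} By (i), $f^n(M_0(\frac14\D))\subset M_n(\frac12\D)\subset c_n+\D$ for all $n$. Thus $z_0$ lies in a Fatou component $U$ on which $f^n\to\infty$.

Given $n$, choose $w=\pm v$ with $|w-p_n|\ge1$. By (ii), the point $M_n(w)$ has a bounded orbit, so it is not in $U_n$. Hence the Euclidean distance from $z_n$ to $\partial U_n$ is at most
\begin{equation}\label{eq:example-delta}
|M_n(w)-M_n(0)|=\frac{a_n}{|w-p_n|}\le a_n .
\end{equation}

Let $n\ge1$. Since $\eta_{n-1}<2/5$, Rouch\'e's theorem shows that $f$ takes each value in $c_n+\frac35\D$ exactly once in $G_{n-1}$. As $|z_n-c_n|<1/10$, the inverse branch sending $z_n$ to $z_{n-1}$ is defined on $z_n+\frac12\D$. On this disk the spherical density varies by a factor of less than $2$. Together with \eqref{eq:example-delta}, this gives
\[
\kappa_n\le\delta_n/r_n\le4a_n\le\eps_n .
\]

It remains to check that $U$ is wandering. Suppose that $U_n=U_{n+k}$ for some $k\ge1$. This component is periodic, and hence simply connected, because multiply connected Fatou components of transcendental entire functions are wandering \cite[Theorem~3.1]{Bak84}. By the Schwarz--Pick lemma, the hyperbolic distances between $z_{n+lk}$ and $z_{n+(l+1)k}$ are bounded independently of $l$. Koebe's theorems and \eqref{eq:example-delta} then give $|z_{n+(l+1)k}-z_{n+lk}|=O(a_{n+lk})\to0$. This contradicts the spacing of the $c_n$.
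\end{proof}

\end{document}
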